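\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}

\title{A Short Proof of the Tight Bounds for Judicious 3-Partitions
in Edge-Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the following theorem of Gutin,
Nielsen, Yeo and Zhou: every edge-weighted graph $G$ with at least three
vertices has a $3$-partition whose cut has weight at least
$(2w(G)+d_w(G))/3$ and in which each part spans weight at most
$(w(G)+\Delta_w(G))/9$. Here $d_w(G)$ and $\Delta_w(G)$ are the average and
the maximum weighted degree. Most of the original proof is a long case
analysis, which we replace by one linear inequality. The two elementary
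lemmas that we use also give, in a few lines each, the theorems of the same
authors on bipartitions and on $k$-partitions.
\end{abstract}

\section{Introduction}

A \emph{$k$-partition} of a graph splits its vertex set into $k$ non-empty
parts, and its \emph{cut} consists of the edges joining different parts. In
Max $k$-Cut only the size of the cut matters. \emph{Judicious partitioning
problems}, so named by Bollob\'as and Scott \cite{BS93}, ask for control of
every part at once, often together with a large cut.

Let $G$ have $m$ edges and let $h(m)=\sqrt{2m+1/4}-1/2$. By a theorem of
Edwards \cite{Ed73}, $G$ has a bipartition that cuts at least $m/2+h(m)/4$
edges. Bollob\'as and Scott proved a judicious form of this bound.

\begin{thm}\cite{BS99}\label{thm:BS}
A graph with $m$ edges has a bipartition in which
\begin{itemize}
\item[(i)] the cut has at least $\frac m2+\frac{h(m)}4$ edges, and
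\item[(ii)] each part spans at most $\frac m4+\frac{h(m)}8$ edges.
\end{itemize}
\end{thm}

Xu and Yu \cite{XY09,XY11} extended Theorem~\ref{thm:BS} to $k$ parts, with
a loss of $O(k)$ in the size of the cut, and Kuang and Wang \cite{KW25}
obtained the exact analogue for three parts. Gutin, Nielsen, Yeo and Zhou
\cite{GNYZ25} considered graphs with arbitrary non-negative edge weights. In
their bounds, the average and the maximum weighted degree take the place of
$h(m)$. Their main theorem, on $3$-partitions, is the subject of this paper.

\subsection{Our contribution}

Let $G=(V(G),E(G),w)$ be a weighted graph of order $n$, where
$w:E(G)\to\mathbb R_{\ge0}$, and let $w(G)$ be its total weight. For
$X\subseteq V(G)$ we abbreviate $w(G[X])$ to $w[X]$, and $w_X(v)$ denotes
the total weight of the edges from a vertex $v$ to $X$. The weighted degree
of $v$ is $w(v)=w_{V(G)}(v)$. The maximum weighted degree is $\Delta_w(G)$
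and the average is $d_w(G)=2w(G)/n$. The weight of the cut of a partition is
denoted by $w(X_1,\dots,X_k)$.

We give a short, self-contained proof of the following theorem.

\begin{restatable*}{thm}{thmthree}\label{thm:three}
\cite{GNYZ25} If $G$ is a weighted graph of order $n\ge3$, then some
$3$-partition $(X_1,X_2,X_3)$ of $G$ satisfies
\begin{itemize}
\item[(i)] $w(X_1,X_2,X_3)\ge\frac{2w(G)}3+\frac{d_w(G)}3$, and
\item[(ii)] $w[X_i]\le\frac{w(G)}9+\frac{\Delta_w(G)}9$ for $i=1,2,3$.
\end{itemize}
\end{restatable*}

The only earlier proof that we know is the one in \cite{GNYZ25}, and we keep
its construction. One trims an overweight part of a maximum $3$-cut to a set
$A$ and takes a maximum cut of $G-A$. If necessary, one then trims a second
time and moves one vertex into $A$. The idea of trimming a maximum cut goes
back to \cite{BS99}; see also \cite{XY09}.

The difficulty is to show that the cut is still large after the first
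trimming. In \cite{GNYZ25} this takes seven claims. The last of them is
split into five cases according to the value of $n-3|A|$, with further
subcases, and it relies on the parity of $n-|A|$ and on estimates for
several rational functions. What is new here is the proof of this step
(Claim~\ref{cl:cut}). We reduce it to a single linear inequality,
\eqref{eq:key}, which is checked by comparing coefficients.

Both trimmings are handled by one lemma, which also yields the other two
judicious partition theorems of \cite{GNYZ25}. We include their proofs,
although Theorem~\ref{thm:three} does not depend on them.

\begin{restatable*}{thm}{thmtwo}\label{thm:two}
\cite{GNYZ25} If $G$ is a weighted graph of order $n\ge2$, then some
bipartition $(X_1,X_2)$ of $G$ satisfies
\begin{itemize}
\item[(i)] $w(X_1,X_2)\ge\frac{w(G)}2+\frac{d_w(G)}4$, and
\item[(ii)] $w[X_i]\le\frac{w(G)}4+\frac{\Delta_w(G)}8$ for $i=1,2$.
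\end{itemize}
\end{restatable*}

\begin{restatable*}{thm}{thmk}\label{thm:k}
\cite{GNYZ25} If $G$ is a weighted graph of order $n\ge k$, then some
$k$-partition $(X_1,\dots,X_k)$ of $G$ satisfies
$w[X_i]\le\frac{w(G)}{k^2}+\frac{k-1}{2k^2}\Delta_w(G)$ for all $i$.
\end{restatable*}

\section{Two lemmas and judicious bipartitions}

The \emph{internal weight} of a partition is
$\sum_i w[X_i]=w(G)-w(X_1,\dots,X_k)$, and a \emph{maximum $k$-cut} is a
partition into $k$ parts with the least internal weight. In the proofs we
allow empty parts. This is harmless when $n\ge k$: an empty part can be
given a vertex from a part with at least two vertices, and no $w[X_i]$
increases.

The first lemma is the standard averaging bound.

\begin{lemma}\label{lem:avg}
If $k\in\{2,3\}$ and $G$ has order $n\ge k$, then a maximum $k$-cut of $G$
has internal weight at most $\frac{n-k+1}{kn}\,w(G)$.
\end{lemma}

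\begin{proof}
Choose uniformly at random a partition whose part sizes $n_1,\dots,n_k$
differ by at most one. If $r$ is the remainder of $n$ modulo $k$, then
$k\sum_i n_i^2=n^2+r(k-r)\le n^2+k-1$. Hence each edge lies inside a part
with probability
\[
\frac{\sum_i n_i^2-n}{n(n-1)}\le\frac{n^2-kn+k-1}{kn(n-1)}
=\frac{n-k+1}{kn},
\]
and the lemma follows by taking expectations.
\end{proof}

The second lemma describes the trimming. The choice of $A$ and $x$ is taken
from \cite[Section~3]{GNYZ25}, and versions of the degree count in (b)
appear in \cite{GNYZ25,KW25}.

\begin{lemma}\label{lem:trim}
Let $k\ge2$ and $\tau\ge0$, and let $P$ be a part of a maximum $k$-cut of
$G$ with $w[P]>\tau$. Then there are $A\subset P$ and $x\in P\setminus A$
such that, with $B=V(G)\setminus A$,
\begin{itemize}
\item[(a)] $\tau-w_A(x)<w[A]\le\tau$ and $w_A(x)\le w(x)/k$;
\item[(b)] $(k-1)w[A]+w[B]<w(G)-k\tau$;
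\item[(c)] $2k\,w[A]\le(|A|-1)\Delta_w(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a minimal subset of $P$ with $w[X]>\tau$; note that $|X|\ge2$.
Choose $x\in X$ with $w_X(x)$ largest, and put $A=X\setminus\{x\}$ and
$a=w_A(x)$. Then $w[A]\le\tau<w[X]=w[A]+a$. Moving a vertex $v\in X$ out of
$P$ cannot improve the cut, so $w_X(v)\le w_P(v)\le w(v)/k$. This proves
(a). Summing over $v\in A$ gives
\[
w(G)+w[A]-w[B]=\sum_{v\in A}w(v)\ge k\sum_{v\in A}w_X(v)
=k(2w[A]+a)>k\,w[A]+k\tau,
\]
which is (b). By the choice of $x$ we have $2(w[A]+a)=2w[X]\le(|A|+1)a$.
Thus $2w[A]\le(|A|-1)a$, and (c) follows from $ka\le\Delta_w(G)$.
\end{proof}

\thmtwo

\begin{proof}
Let $\tau$ be the bound in (ii). A maximum cut satisfies (i) by
Lemma~\ref{lem:avg}, so assume that one of its parts has weight more than
$\tau$. Lemma~\ref{lem:trim} gives a bipartition $(A,B)$ with
\[
w[A]+w[B]<w(G)-2\tau=\frac{w(G)}2-\frac{\Delta_w(G)}4
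=2\tau-\frac{\Delta_w(G)}2 .
\]
This implies (i). Since $\tau-\Delta_w(G)/2<w[A]\le\tau$, it also implies
(ii).
\end{proof}

\section{Judicious 3-partitions}

\thmthree

\begin{proof}
Write $W=w(G)$, $\Delta=\Delta_w(G)$, $d=d_w(G)$ and $\tau=(W+\Delta)/9$.
Call a set $X$ \emph{light} if $w[X]\le\tau$, and \emph{heavy} otherwise.
Then (ii) says that all three parts are light. Since $2W=nd$, (i) says that
the internal weight is at most
\[
\frac{W-d}{3}=\frac{(n-2)d}{6}.
\]

Take a maximum $3$-cut with non-empty parts. It satisfies (i) by
Lemma~\ref{lem:avg}, so we may assume that it has a heavy part. Let $A$, $B$
and $x$ be given by Lemma~\ref{lem:trim}, and put $s=|A|$ and $t=|B|=n-s$.
We have $t\ge3$, because $B$ contains $x$ and the other two parts. By
Lemma~\ref{lem:trim}(a) and (b),
\begin{gather}
\tau-\frac{\Delta}{3}<w[A]\le\tau, \label{eq:A}\\
2w[A]+w[B]<W-3\tau=\frac{nd-\Delta}{3}. \label{eq:AB}
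\end{gather}
Let $(B_1,B_2)$ be a maximum cut of $G[B]$.

\begin{claim}\label{cl:cut}
The partition $(A,B_1,B_2)$ satisfies (i).
\end{claim}

\begin{proof}
Put $\varepsilon=\Delta-d\ge0$. We first show that
\begin{equation}\label{eq:key}
6w[A]\le(s-1)d+(t-1)\varepsilon .
\end{equation}
Lemma~\ref{lem:trim}(c) and the inequality $w[A]\le\tau$ can be written as
\[
6w[A]\le(s-1)d+(s-1)\varepsilon
\qquad\text{and}\qquad
6w[A]\le\frac{n+2}{3}\,d+\frac23\,\varepsilon .
\]
If $s\le t$, the first of these gives \eqref{eq:key}. If $s>t$, the second
does, because then $s\ge4$ and so $n+2\le2s+1\le3(s-1)$.

Let $I$ be the internal weight of $(A,B_1,B_2)$. Lemma~\ref{lem:avg},
applied to $G[B]$, gives $I\le w[A]+\frac{t-1}{2t}w[B]$. Hence, by
\eqref{eq:key} and \eqref{eq:AB},
\begin{align*}
6tI&\le 6w[A]+3(t-1)\bigl(2w[A]+w[B]\bigr)\\
&\le (s-1)d+(t-1)\varepsilon+(t-1)\bigl((n-1)d-\varepsilon\bigr)
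= t(n-2)d. \qedhere
\end{align*}
\end{proof}

If $B_1$ and $B_2$ are light, we are done. Otherwise, apply
Lemma~\ref{lem:trim} to $G[B]$ with $k=2$ and the same $\tau$. We obtain a
partition $(C,D)$ of $B$ and a vertex $y\in D$ such that, with $c=w_C(y)$,
\[
\tau-c<w[C]\le\tau,\qquad c\le w_D(y),\qquad w[C]+w[D]<w[B]-2\tau .
\]
By the last of these, \eqref{eq:AB} and \eqref{eq:A},
\begin{equation}\label{eq:ACD}
w[A]+w[C]+w[D]<W-5\tau-w[A]<\frac{W-\Delta}{3}=3\tau-\frac{2\Delta}{3}.
\end{equation}
As $\Delta\ge d$, the partition $(A,C,D)$ satisfies (i), so we may assume
that $D$ is heavy.

We finish by moving $y$ from $D$ to $A$. Substituting $w[C]>\tau-c$ into
\eqref{eq:ACD}, together with $w[D]>\tau$ or with $w[A]>\tau-\Delta/3$,
gives respectively
\[
w[A]<\tau-\frac{2\Delta}{3}+c
\qquad\text{and}\qquad
w[D]<\tau-\frac{\Delta}{3}+c .
\]
Since $D$ is heavy, the second inequality forces $c>\Delta/3$. Therefore
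\[
w_A(y)\le\Delta-2c<c\le w_D(y).
\]
So the move decreases the internal weight, and (i) still holds. Moreover,
\[
w[A\cup\{y\}]\le w[A]+\Delta-2c<\tau+\frac{\Delta}{3}-c<\tau
\qquad\text{and}\qquad
w[D\setminus\{y\}]\le w[D]-c<\tau .
\]
Thus $(A\cup\{y\},C,D\setminus\{y\})$ satisfies (ii) as well.
\end{proof}

As observed in \cite{GNYZ25}, neither bound can be improved. For $K_{3q+1}$
with unit weights, the bound in (i) equals $3q^2+2q$, the weight of a
maximum $3$-cut. The bound in (ii) equals $\binom{q+1}2$, and some part must
have at least $q+1$ vertices.

\section{Partitions into $k$ parts}

The next proof is the induction of \cite[Section~4]{GNYZ25}, with its two
cases merged by a maximal choice of $A$.

\thmk

\begin{proof}
We allow empty parts, so that $n$ is unrestricted, and use induction on $k$.
The case $k=1$ is trivial. Let $k\ge2$, let $\Delta=\Delta_w(G)$, and let
$\tau$ be the stated bound, so that $w(G)=k^2\tau-\frac{k-1}2\Delta$. We may
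assume that a maximum $k$-cut has a part of weight more than $\tau$. By
Lemma~\ref{lem:trim}, there is a partition $(A,B)$ of $V(G)$ with
\begin{equation}\label{eq:k}
\tau-\frac{\Delta}{k}\le w[A]\le\tau
\qquad\text{and}\qquad
(k-1)w[A]+w[B]\le w(G)-k\tau .
\end{equation}
Choose such a partition with $A$ maximal, and put $r=\tau-w[A]\le\Delta/k$.
If $B$ is empty, we are done. If some $y\in B$ had
$w_B(y)>\Delta-r\ge(k-1)r$, then $w_A(y)<r$, and moving $y$ to $A$ would
preserve \eqref{eq:k}. Hence $\Delta_w(G[B])\le\Delta-r$, and so
\begin{align*}
w[B]+\frac{k-2}{2}\Delta_w(G[B])
&\le w(G)-k\tau-(k-1)(\tau-r)+\frac{k-2}{2}(\Delta-r)\\
&=(k-1)^2\tau-\frac{\Delta-kr}{2}\le(k-1)^2\tau .
\end{align*}
By induction, $B$ splits into $k-1$ parts of weight at most $\tau$ each.
Together with $A$, they form the required partition.
\end{proof}

\section{Discussion}

The cases in \cite{GNYZ25} separate the values of $|A|$ near $n/3$, where
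the theorem is tight. In the proof of Claim~\ref{cl:cut} these values need
no special treatment. Lemma~\ref{lem:trim}(c) covers the whole range
$|A|\le n/2$, and above that range it is enough that $A$ is light.

For $k\ge4$, Gutin, Nielsen, Yeo and Zhou \cite{GNYZ25} conjecture that the
partition in Theorem~\ref{thm:k} can be chosen so that
\[
w(X_1,\dots,X_k)\ge\frac{k-1}{k}w(G)
+\frac1{2k}\left(k-1-\frac{\lfloor (k-2)^2/4\rfloor}{n-1}\right)d_w(G).
\]
We do not settle this conjecture. One obstacle to combining the two
arguments above is that enlarging $A$, as in the proof of
Theorem~\ref{thm:k}, need not preserve Lemma~\ref{lem:trim}(c).

\begin{thebibliography}{9}

\bibitem{BS93} B.~Bollob\'as and A.~D.~Scott, Judicious partitions of
graphs, \emph{Period. Math. Hungar.} 26 (1993).

\bibitem{BS99} B.~Bollob\'as and A.~D.~Scott, Exact bounds for judicious
partitions of graphs, \emph{Combinatorica} 19 (1999), 473--486.

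\bibitem{Ed73} C.~S.~Edwards, Some extremal properties of bipartite
subgraphs, \emph{Canad. J. Math.} 25 (1973), 475--485.

\bibitem{GNYZ25} G.~Gutin, M.~A.~Nielsen, A.~Yeo and Y.~Zhou, Judicious
partitions in edge-weighted graphs with bounded maximum weighted degree,
arXiv:2507.05827 (2025).

\bibitem{KW25} P.~Kuang and Y.~Wang, Tight bounds for judicious
$3$-partitions of graphs, arXiv:2509.20994 (2025).

\bibitem{XY09} B.~Xu and X.~Yu, Judicious $k$-partitions of graphs,
\emph{J. Combin. Theory Ser. B} 99 (2009), 324--337.

\bibitem{XY11} B.~Xu and X.~Yu, Better bounds for $k$-partitions of graphs,
\emph{Combin. Probab. Comput.} 20 (2011), 631--640.

\end{thebibliography}

\end{document}
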